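\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newenvironment{Proof}{\noindent\emph{Proof\ }}{\hfill$\square$\par\medskip}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Pee{\mathbb P}
\newcommand\OO{\mathscr O}
\newcommand\I{\mathcal I}
\newcommand\End{\mathrm{End}\,}
\newcommand\wt{\widetilde}

\begin{document}

\title{A short proof of Witten's conditions for Thomas's bundles on
Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A problem of Witten, arising from proton decay and recorded by Thomas
\cite{T}, calls for a Calabi-Yau 3-fold $X$ carrying a rank 4 bundle $E$ with
these properties:
\begin{enumerate}
\item $\pi_1(X)\ne1$,
\item $\Lambda^4E\cong\OO_X$,
\item $\chi(E)=3$,
\item $E$ is slope-polystable,
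\item the wedge pairing $H^1(\Lambda^2E)\otimes H^1(E)\otimes H^1(E)\to
H^3(\OO_X)\cong\C$ is not zero,
\item its twist $H^1(\Lambda^2E\otimes\alpha)\otimes H^1(E\otimes\beta)\otimes
H^1(E\otimes\gamma)\to\C$ is zero whenever $\alpha,\beta,\gamma$ are
non-trivial flat (unitary) line bundles with trivial product,
\item $E^*$ also has properties 5 and 6,
\item the pairing $H^1(\End E)\otimes H^1(E)\otimes H^1(E^*)\to\C$ can be
computed, and
\item some slope-polystable $F$ of small rank has $c_1(F)=0$ and
$c_2(E)+c_2(F)=c_2(X)$.
\end{enumerate}

The two theorems of \cite{T}, numbered 1.4 and 2.4 there, say that certain
explicit bundles on $K3\times T^2$ and on $(K3\times T^2)/\Z_2$ satisfy
conditions 1--8. (A variant of the second bundle is also sketched there; we do
not discuss it.) The only proofs I know of are the original ones. They treat
$E$, $E^*$ and $\End E$ in turn on the product. They then start afresh on the
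quotient, using the Leray spectral sequence, a presentation of $\pi_1$ and a
case analysis of the twists.

Here both theorems are proved, for the same bundles and K\"ahler classes, from
one calculation. Each $E$ is built from two bundles $P,Q$ on a surface, and
exchanging them turns $E$ into $E^*$. As a result every non-zero pairing in the
problem is an instance of a single map, whose kernel is found in Lemma
\ref{key}. We keep track only of the \emph{images} of the products
$H^1\otimes H^1\to H^2$, and then the quotient needs no new calculation of
pairings. The covering involution fixes the image of the wedge product
pointwise, while the one troublesome twisted product takes values in the
$(-1)$-eigenspace. This also gives condition 8 on the quotient, which is not
worked out in \cite{T}. Noether-Lefschetz theory is not needed, and the diagram
chase for $\End E$ is replaced by the fact that $H^1(\OO_{K3})=0$.

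A short final section, independent of the rest, shows that the theorems are
sharp: on these 3-folds condition 9 is incompatible with conditions 2--4. On
the quotient, obstructions of this kind were found for spectral cover bundles
in \cite{DLOW} and for certain extensions in \cite{AC}. Ours applies to all
polystable bundles.

\medskip
\noindent\textbf{Acknowledgements.}
The bundles are Thomas's. So are the use of acyclic line bundles to kill
pairings, the long exact sequence in Lemma \ref{key}, and the stability
argument on the surface. Testing stability on a section and a fibre is done as
in Section 4 of \cite{AC}. Selection rules coming from fibrations and covering
groups are familiar in physics; see for instance \cite{BHO}.

\section{$K3\times T^2$}

Take for $S$ a generic $K3$ surface of bidegree $(2,3)$ in
$\Pee^1\times\Pee^2$. Measure degrees with the ample class
$\omega=c_1(\OO(0,1))$, whose square is $d=2$, and put $L=\OO(-1,1)$. Then
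$\deg L=-1$ and $c_1(L)^2=-4$, so $H^0(L)=0$ and $\chi(L)=0$. Negative powers
of $L$ have no sections either, being negative on the fibres of $S\to\Pee^1$.
By Serre duality, therefore,
\begin{equation}\label{L}
H^i(L)=H^i(L^*)=0\quad\text{for all }i,\qquad H^0(L^{-2})=0.
\end{equation}

By a \emph{Serre bundle} we mean a rank 2 bundle $U$ with $\Lambda^2U\cong L^*$,
together with a section $s_U$ whose zero scheme $Z_U$ is finite and non-empty.
Write $\ell_U$ for the length of $Z_U$ and $\I_U$ for its ideal. Then
$U^*\cong U\otimes L$, and we have the exact sequence
\begin{equation}\label{serre}
0\to\OO\xrightarrow{\,s_U\,}U\to L^*\otimes\I_U\to0.
\end{equation}
The Serre construction (\cite{HL} Theorem 5.1.1) says that when $H^2(L)=0$
every non-empty finite local complete intersection is some $Z_U$.

Choose Serre bundles $P,Q$ with $\ell_P=2$ and $\ell_Q=3$; they are called
$A^*$ and $B$ in \cite{T}. Let $N$ be a line bundle of degree 3 on an elliptic
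curve $T$, let $X=S\times T$, and let $\Sigma=S\times\{0\}$. Omitting
pull-backs from the notation, set
\begin{equation}\label{E}
E=E_1\oplus E_2,\qquad E_1=P^*\otimes N,\qquad E_2=Q\otimes N^*.
\end{equation}
By Serre duality, condition 8 asks for the four products
$$
\mu_{ij}:\ H^1(E_i)\otimes H^1(E_j^*)\to H^2(E_i\otimes E_j^*).
$$

\begin{Theorem}\label{one}
Conditions 1--8 hold for the bundle (\ref{E}) and the K\"ahler class
$\Omega=\omega+3d[\Sigma]=\omega+6[\Sigma]$. In condition 6 it is enough that
$\alpha$ be non-trivial. In condition 8, $\mu_{12}=\mu_{21}=0$, while
$\mu_{11}$ and $\mu_{22}$ are given by (\ref{cup}) below and have ranks 1 and 2.
\end{Theorem}

\begin{Proof}
Conditions 1 and 2 are clear. From (\ref{serre}) and Serre duality
$\chi(U)=\chi(U^*)=2-\ell_U$, so $\chi(E)=3(\ell_Q-\ell_P)=3$.

As $[\Sigma]^2=0$, a line bundle $\lambda$ on $X$ has degree
$$
c_1(\lambda)\,.\,\Omega^2=d\,\big(\deg\lambda|_T+6\deg\lambda|_\Sigma\big).
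$$
So $E_1,E_2$ have degree zero, and a Serre bundle $U$ has positive degree on
$X$. For condition 4 it is then enough to show that every saturated line bundle
$\lambda\subset U$ on $X$ has degree $\le0$. The inclusion vanishes only in
codimension $\ge2$, so it is non-zero on a general fibre $T$ and on $\Sigma$.
Since $U|_T$ is trivial, $\deg\lambda|_T\le0$. By (\ref{serre}),
$\lambda|_\Sigma$ has either a non-zero map to $\OO$, or a non-zero map to
$L^*$ which vanishes somewhere. Either way the integer $\deg\lambda|_\Sigma$ is
less than $\deg L^*=1$, as required.

The pairings come from the next two lemmas. \emph{These use only that $S$ is a
$K3$ surface, that (\ref{L}) holds, and that $Z_P\ne Z_Q$.} In particular they
are symmetric in $P$ and $Q$. From now on $U,V\in\{P,Q\}$.

\begin{Lemma}\label{key}
On $S$ we have $H^0(U)=\C s_U$ and $H^1(U^*)=H^0(\OO_{Z_U})/\C$. The map
$$
m_{UV}:\ H^1(U^*)\to H^1(U^*\otimes V),\qquad a\mapsto a\otimes s_V,
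$$
is injective unless $Z_V\subsetneq Z_U$, in which case its kernel is a line.
\end{Lemma}

\begin{Proof}
Since $L^*$ and $L$ are acyclic, (\ref{serre}) gives $H^0(U)=\C s_U$, and its
twist by $L$ gives $H^1(U^*)=H^1(\I_U)=H^0(\OO_{Z_U})/\C$. The sequence for $V$,
tensored with $U^*$, gives
$$
0\to H^0(U^*\otimes V)\to H^0(U\otimes\I_V)\xrightarrow{\ \delta\ }H^1(U^*)
\xrightarrow{m_{UV}}H^1(U^*\otimes V).
$$
The second group is $\C s_U$ if $Z_V\subseteq Z_U$, and zero otherwise. If
$U=V$, the first group contains the identity, so $\delta=0$. If
$Z_V\subsetneq Z_U$, the first group vanishes: $U^*\otimes V\cong V^*\otimes U$,
so the same sequence with $U,V$ exchanged embeds it in $H^0(V\otimes\I_U)=0$.
The kernel is then the line spanned by $\delta s_U$.
\end{Proof}

For any line bundle $M$ of degree 3 on $T$, the K\"unneth formula gives
$$
H^1_X(U^*\otimes M)=H^1_S(U^*)\otimes H^0_T(M),\qquad
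H^1_X(V\otimes M^*)=s_V\otimes H^1_T(M^*),
$$
and the product of these two groups is
\begin{equation}\label{cup}
(a\otimes t)\cup(s_V\otimes u)=m_{UV}(a)\otimes tu.
\end{equation}
Here $tu\in H^1_T(\OO)\cong\C$ is the perfect pairing of Serre duality. So,
whatever $M$ is, the image of the product is
$$
W_{UV}:=\mathrm{im}(m_{UV})\otimes H^1_T(\OO)\ \subset\ H^2_X(U^*\otimes V).
$$

\begin{Lemma}\label{images}
Let $\alpha,\beta$ be flat line bundles on $X$.
\begin{itemize}
\item[(a)] If $\alpha$ is non-trivial then $\Lambda^2E\otimes\alpha$ is acyclic.
\item[(b)] The wedge product $H^1(E\otimes\beta)\otimes H^1(E\otimes\beta^*)\to
H^2(\Lambda^2E)$ has image $W_{PQ}$.
\item[(c)] $\mu_{11}$ and $\mu_{22}$ have images $W_{PP}$ and $W_{QQ}$, and
$\mu_{12}=\mu_{21}=0$.
\end{itemize}
\end{Lemma}

\begin{Proof}
Flat line bundles come from $T$, and the non-trivial ones are acyclic there. In
$$
\Lambda^2E=(L\otimes N^2)\ \oplus\ (P^*\otimes Q)\ \oplus\ (L^*\otimes N^{-2})
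$$
the outer summands are acyclic after any flat twist, by (\ref{L}), and the
middle one is acyclic after a non-trivial twist. This proves (a). It also shows
that only the two cross terms contribute to (b), and up to sign these are
(\ref{cup}) with $M=N\otimes\beta^{\pm1}$.

Likewise $\mu_{11}$ and $\mu_{22}$ are, up to sign, (\ref{cup}) with $U=V$ and
$M=N$. The map $\mu_{21}$ multiplies two classes of degree one on the curve
$T$, so it is zero. For $\mu_{12}$ it suffices to show that, on $S$,
$$
a\cup b\ \in\ H^2(P^*\otimes Q^*)=H^0(P\otimes Q)^*
$$
vanishes for all $a\in H^1(P^*)$ and $b\in H^1(Q^*)$. By (\ref{serre}) the
cokernel of $s_P\otimes s_Q:\OO\to P\otimes Q$ has a filtration whose quotients
embed in $L^*$, $L^*$ and $L^{-2}$. So it has no sections, and $s_P\otimes s_Q$
spans $H^0(P\otimes Q)$. The value of $a\cup b$ on this section is
$\langle a,s_P\rangle\cup\langle b,s_Q\rangle$, and both factors lie in
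$H^1(\OO_S)=0$.
\end{Proof}

With $\ell_P=2$ and $\ell_Q=3$, Lemma \ref{key} gives
$$
\dim W_{PQ}=1,\qquad\dim W_{QP}\ge1,\qquad\dim W_{PP}=1,\qquad\dim W_{QQ}=2.
$$
Condition 5 follows from (b) by Serre duality, condition 6 from (a), and
condition 8 from (c). Exchanging $P$ and $Q$ gives condition 7.
\end{Proof}

\section{$(K3\times T^2)/\Z_2$}

In this section $S=\wt S/\sigma$ is an Enriques surface with $K3$ cover $\wt S$,
and $X$ is the quotient of $\wt X=\wt S\times T$ by $\sigma\times(-1)$. It
fibres over $S$ with fibre $T$ and zero section $\Sigma$. A tilde denotes
pull-back to the double cover. The flat line bundle $K=K_S$ defines this cover,
so for any bundle $G$ on $S$ or $X$,
\begin{equation}\label{split}
H^i(\wt G)=H^i(G)\oplus H^i(G\otimes K).
\end{equation}
The summands are the $+1$ and $-1$ eigenspaces of the involution. We call them
\emph{even} and \emph{odd}; cup products respect parity.

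The data of \cite{T} are an integral K\"ahler class $\omega$ on $S$, of square
$d$ say, and a line bundle $L$ with $\deg L=-1$ and $c_1(L)^2=-2$ such that $L$
and $L^*$ are acyclic. (His instance has two elliptic pencils with half-fibres
$f_1,f_2$ satisfying $f_1.f_2=1$, and $L=\OO(f_2-f_1)$, $\omega=f_1+2f_2$,
$d=4$.) Choose Serre bundles $P,Q$ on $S$ with
$$
\ell_P=1,\qquad\ell_Q=2,\qquad Z_P\subset Z_Q,
$$
and define $E$ by (\ref{E}) with $N=\OO(3\Sigma)\otimes K$.

\begin{Theorem}
All the conclusions of Theorem \ref{one} hold for this $E$ and the K\"ahler
class $\Omega=\omega+3d[\Sigma]$, which is $\omega+12[\Sigma]$ when $d=4$.
\end{Theorem}

\begin{Proof}
We first check that $\wt L$ satisfies (\ref{L}). By Serre duality $L\otimes K$
and $L^*\otimes K$ are acyclic, hence so are $\wt L$ and $\wt L^*$. A section of
$\wt L^{-2}$ would give, by (\ref{split}), an effective divisor on $S$
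numerically equivalent to $L^{-2}$, so of degree 2 and square $-8$. Irreducible
curves on $S$ have degree $\ge1$ and square $\ge-2$, so this divisor would be a
double curve $2C$. Then $\OO(C)$ would be $L^*$ or $L^*\otimes K$, neither of
which has a section.

So $\wt E$ is a bundle of the form (\ref{E}) on $\wt X$, with lengths 2 and 4,
and Lemmas \ref{key} and \ref{images} apply to it. In particular
$\chi(E)=\frac12\chi(\wt E)=\frac32(4-2)=3$. Conditions 1 and 2 are clear, and
the proof of condition 4 applies on $X$ without change. Below, $m_{UV}$ and
$W_{UV}$ refer to the covers.

\begin{Lemma}\label{parity}
The spaces $W_{PQ}$ and $W_{QP}$ are entirely even. The even part of each
$W_{UV}$ has dimension $\ell_U$ and consists of products of even classes.
\end{Lemma}

\begin{Proof}
The odd and even parts of $H^1(\wt U^*)=H^0(\OO_{\wt Z_U})/\C$ have dimensions
$\ell_U$ and $\ell_U-1$. The maps $m_{UV}$ preserve parity, and by Lemma
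\ref{key} all but $m_{QP}$ are injective. The kernel of $m_{QP}$ is the line
spanned by $\delta s_Q$, which is even because $s_Q$ and the sequence defining
$\delta$ come from $S$. So every $m_{UV}$ is injective on the odd part, while
$m_{PQ}$ and $m_{QP}$ kill the even parts, of dimensions 0 and 1. Since
$H^1_T(\OO)=\C\,d\bar z$ is odd, this proves all but the last claim.

The canonical section of $\OO(3\Sigma)=N\otimes K$ is an odd class
$t\in H^0(\wt N)$. Pick $u\in H^1(\wt N^*)$ with $tu\ne0$. As $t$ and $tu$ are
odd, we may replace $u$ by its even part. Every even element of $W_{UV}$ is now
$m_{UV}(a)\otimes tu$ for some odd $a$, and by (\ref{cup}) this is the product
of the even classes $a\otimes t$ and $s_V\otimes u$.
\end{Proof}

Products on $X$ are the products of even classes on $\wt X$. So Lemmas
\ref{images} and \ref{parity} give condition 5, and show that
$\mu_{12}=\mu_{21}=0$ and that $\mu_{11},\mu_{22}$ have ranks $\ell_P=1$ and
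$\ell_Q=2$.

For condition 6, let $\alpha$ be non-trivial. If $\wt\alpha$ is non-trivial too,
then $H^1(\Lambda^2E\otimes\alpha)=0$ by Lemma \ref{images}(a). Otherwise
$\alpha=K$, and the pairing is Serre dual to the wedge product
$$
H^1(E\otimes\beta)\otimes H^1(E\otimes\beta^*\otimes K)\to
H^2(\Lambda^2E\otimes K).
$$
Its values are odd classes in $H^2(\Lambda^2\wt E)$. By Lemma \ref{images}(b)
they lie in $W_{PQ}$, which is even, so they are zero. The same arguments with
$W_{QP}$ give condition 7.
\end{Proof}

The Leray calculation in \cite{T} takes the direct image of $\OO(3\Sigma)$ on
$S$ to be trivial. It is in fact $\OO^{\oplus2}\oplus K$, since $1$ and $\wp$
are even and $\wp'$ is odd. The proof above shows that the theorem is
unaffected.

\section{The last condition}

Thomas expected that a bundle $F$ as in condition 9 might exist for his
examples. A variant of L\"ubke's proof \cite{Lu} of the Bogomolov inequality
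shows that it cannot.

\begin{Theorem}
Let $X$ be either of the above 3-folds, with any K\"ahler class. If $E,F$ are
slope-polystable bundles of any ranks with $c_1=0$ and $c_2(E)+c_2(F)=c_2(X)$,
then $\chi(E)=0$.
\end{Theorem}

\begin{Proof}
Since $b_1(K3)=0$, every K\"ahler class on $K3\times T$ contains a product
K\"ahler form $\omega_{K3}+\omega_T$. If the class comes from the quotient, we
can average the form so that it descends. By \cite{UY} a polystable bundle has
a Hermitian-Yang-Mills connection for any K\"ahler form in the given class.
Pulling these connections back, we may assume that $X=K3\times T$.

Take a unitary coframe with $\theta^1,\theta^2$ along $K3$ and $\theta^3$ along
$T$. The curvature $\Theta=\sum\Theta_{jk}\,\theta^j\wedge\bar\theta^k$ of either
bundle satisfies $\Theta_{jk}^*=\Theta_{kj}$ and
$\Theta_{11}+\Theta_{22}+\Theta_{33}=0$. Hence
$$
8\pi^2\,c_2\,.\,\omega_{K3}
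=2\int_X\sum_{j=1}^2\mathrm{tr}\,
\big(\Theta_{j3}\Theta_{3j}-\Theta_{jj}\Theta_{33}\big)
=2\int_X\sum_{j=1}^3|\Theta_{j3}|^2\ \ge\ 0.
$$
But $c_2(X)\,.\,\omega_{K3}=0$, so equality holds for both bundles. The
curvature of $E$ thus involves neither $\theta^3$ nor $\bar\theta^3$. Its cube
is therefore zero, and $\chi(E)=\int_X\mathrm{ch}_3(E)=0$.
\end{Proof}

For the bundle of Theorem \ref{one}, $c_2(E)\,.\,\omega=-6\deg L=6$. (The value
$-6$ in \cite{T} is a slip of sign.) The missing $F$ would need
$c_2(F)\,.\,\omega=-6$, which the inequality forbids.

\end{document}
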